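# On a complete criterion for the complexity of linear logic subsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light logics bound cut elimination by weakening the rules of the exponentials. We classify all subsystems given by finitely many modalities, promotion schemes and structural rules, with arbitrary forms of contraction, dereliction, digging and multiplexing. Such a system is polynomial if and only if none of its modalities satisfies $!A\multimap A\otimes{!A}$ or $!A\multimap{!(A\otimes A)}$. The first principle yields Russell's paradox. Without it, a non-polynomial system has exactly one of an explicit infinite list of complexities: elementary, primitive recursive, iterated Ackermann, doubly recursive, and so on. All of these occur, and the right one is computable in polynomial time from the rules. Our bounds count the steps performed at bounded depth, and hold for every strategy.

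## 1 Introduction

**Light logics.** Restricting the exponentials of linear logic gives characterizations of polynomial time, by light linear logic LLL [8] and soft linear logic SLL [10], and of elementary time, by ELL [7]. Later systems use several modalities in order to accept more programs. Each new choice of rules calls for a new complexity proof.

**Sufficient criteria.** Perrinel [12, 13] factorized such proofs through conditions on the paths of context semantics [5]. Stratification gives an elementary bound, and dependence control and nesting lower it to a polynomial. These conditions are sufficient. They leave open which choices of rules are polynomial, what the other choices cost, and how much digging a light logic can tolerate.

**Contributions.** We answer these questions for every system presented by finitely many structural rules and promotions.

1. We give a necessary and sufficient criterion for polynomial soundness, decidable in polynomial time.
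2. We determine the exact complexity of every non-polynomial system that avoids Russell's paradox. Only a discrete list of classes occurs. In particular, nothing lies strictly between polynomial and elementary, or between elementary and primitive recursive.
3. We obtain, for each $k$, a light logic for Péter's $k$-recursive functions. It remains consistent with arbitrary recursive types. For $k=1$ it captures the primitive recursive functions.

**Related works.** The closest work is that of Roversi and Vercelli [14], who give a local criterion for polynomial time in multimodal subsystems of ELL. Their systems have neither dereliction nor digging, so all are elementary. Our condition on forks and merges extends their analysis of spindles. Perrinel's SDNLL [13] is a large polynomial system, and his system SwLL, mentioned there, also contains SLL. Bauer and Laurent [4] prove cut elimination for a general family of exponentials. Dal Lago, Roversi and Vercelli [6] capture primitive recursion by restricting reduction rather than the logic.

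We borrow Klop's device of keeping erased terms [9], the outermost-first analysis used by Terui [17], and length bounds for descending sequences of ordinals [15, 16].

Our framework does not include the systems $L^3$ and $L^4$ [3], whose levels are not carried by boxes. For typed terms of paradoxical systems, we prove only a lower bound.

**Outline.** Section 2 defines the systems and states the theorem. Section 3 gives the criterion on the rules. Section 4 reduces all strategies to one evaluator. Sections 5 and 6 prove the upper bounds, and Section 7 the lower bounds. Section 8 gives applications.

### 1.1 Three sources of growth

With $!A\multimap A\otimes{!A}$, a box can be used and kept. The code it releases can then ask for another copy, as in a while loop.

With $!A\multimap{!(A\otimes A)}$, a chain of $n$ rules makes $2^n$ copies, but this number is fixed before any copy leaves the box. If the box can then be opened, it behaves as a for loop.

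With $!_iA\multimap{!_i!_jA}$, a chain of $n$ rules builds $n$ nested boxes of colour $j$. If these behave as for loops, the program chooses its nesting depth at run time, which gives the Ackermann function. This mechanism can be stacked.

We will show that these mechanisms determine the complexity of a system.

## 2 Subsystems of linear logic

**Definition 1 (system).** A *system* $S$ has a finite set $I$ of colours and finitely many rules of two kinds.

- A *structural rule* $i\to w_1\otimes\cdots\otimes w_m$, with words $w_r\in I^*$, stands for $!_iA\multimap{!_{w_1}A}\otimes\cdots\otimes{!_{w_m}A}$. Here $!_w$ is the string of modalities spelled by $w$.
- A *promotion* $(i_1,\dots,i_m;j)$ infers $!_{i_1}A_1,\dots,!_{i_m}A_m\vdash{!_jB}$ from $A_1,\dots,A_m\vdash B$. The $i_r$ are its *doors*.

A word or a door may be starred, and can then be repeated any number of times. Words and doors may be omitted when a rule is used. Every colour has the promotion $(i;i)$.

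For instance, contraction is $i\to i\otimes i$, dereliction is $i\to\varepsilon$, digging is $i\to ii$, and multiplexing is $i\to\varepsilon^*$.

**Terms.** We work in intuitionistic affine logic, as in [2], and write proof-nets as terms:
$$t::=x\mid\lambda x.t\mid t\,u\mid{!_it}\mid\mathsf{let}\ !_ix=t\ \mathsf{in}\ u.$$
The *$S$-terms* are built from variables by abstraction, application, and one construction for each rule:
$$\mathsf{let}\ !_ix=t\ \mathsf{in}\ u[!_{w_1}x/y_1,\dots,!_{w_m}x/y_m],$$
$$\mathsf{let}\ !_{i_1}x_1=t_1\ \mathsf{in}\cdots\mathsf{let}\ !_{i_m}x_m=t_m\ \mathsf{in}\ !_ju\qquad(FV(u)\subseteq\{x_1,\dots,x_m\}).$$
The constituents of each construction must have disjoint free variables. Hence a $\lambda$-bound variable occurs at most once, and no box separates it from its binder.

An $S$-term is *typed* if it comes from a proof in $S$ with the connectives $\multimap$, $\forall$ and $!_i$. Quantifier rules leave terms unchanged. We use the usual second-order encodings of $\otimes$ and $\exists$.

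**Reduction.** Let $L$ range over contexts made of zero or more lets, with the hole in the innermost body. Reduction is defined at a distance, in the style of [1], and is allowed anywhere:
$$L[\lambda x.t]\,u\to L[t[u/x]],\qquad\mathsf{let}\ !_ix=L[!_iu]\ \mathsf{in}\ t\to L[t[u/x]].$$
Reducts need not be $S$-terms, so we need no coherence condition on the rules. We use the standard properties of this calculus: it is confluent, and in the logic where all rules are allowed, types are preserved and second-order typed terms normalize.

A subterm $!_it$ is a *box*. The *word* of a position lists the colours of the boxes around it, outermost first. Its *depth* is the length of this word. The depth of a term is the largest depth of its positions.

**Definition 2 (cost).** $T_d(n)$ is the supremum of the number of steps at depth at most $d$, over all reductions of $S$-terms of size at most $n$ and depth at most $d$. Restricting to typed terms gives $T^{\rm ty}_d(n)$.

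Steps at depth at most $d$ suffice to compute a normal form of depth at most $d$ (see Lemma 8). Moreover, reduction changes words only by rewriting letters according to the rules. So if no colour rewrites to a longer word containing itself, depth grows by at most a constant factor, and the $T_d$ bound entire reductions. This is the case in LLL, SLL and ELL.

**Fast-growing functions.** For ordinals below $\omega^\omega$, put
$$F_0(x)=2x,\qquad F_{\beta+1}(x)=F_\beta^{\,x}(x),\qquad F_{\gamma+\omega^{p+1}}(x)=F_{\gamma+\omega^px}(x),$$
where $\gamma$ is a multiple of $\omega^{p+1}$. Let $\mathcal F_\beta$ be the set of functions eventually bounded by a finite iterate of $F_\beta$, and let $\mathcal F_{<\beta}=\bigcup_{\gamma<\beta}\mathcal F_\gamma$.

Then $\mathcal F_1$ gives the elementary bounds, $\mathcal F_{<\omega}$ the primitive recursive bounds, and $\mathcal F_{<\omega^k}$ the $k$-recursive bounds. The following inclusions are strict (see [16]):
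$$\text{polynomials}\subset\mathcal F_1\subset\mathcal F_{<\omega}\subset\mathcal F_\omega\subset\mathcal F_{<\omega^2}\subset\mathcal F_{\omega^2}\subset\cdots\tag{1}$$
We say that $S$ *has complexity exactly* $\mathcal C$ if every $T_d$ is in $\mathcal C$, and every function of $\mathcal C$ is eventually below some $T_d^{\rm ty}$.

**Definition 3 (ladder).** Consider the following principles, with $A$ atomic.

| Name | Principle |
|---|---|
| $\mathsf{abs}_i$ | $!_iA\multimap A\otimes{!_iA}$ |
| $\mathsf{der}_i$ | $!_iA\multimap A$ |
| $\mathsf{dup}_i$ | $!_iA\multimap{!_i(A\otimes A)}$ |
| $\mathsf{dig}_{i,j}$ | $!_iA\multimap{!_i!_jA}$ |

$S$ is *absorbing* if it proves some $\mathsf{abs}_i$. A *ladder of height* $k\ge1$ is a sequence of colours $i_1,\dots,i_k$ such that $S$ proves $\mathsf{dup}_{i_1}$, and proves $\mathsf{der}_{i_p}$ and $\mathsf{dig}_{i_{p+1},i_p}$ for all $p<k$. It is *open* if $S$ also proves $\mathsf{der}_{i_k}$.

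**Theorem 1.** *If $S$ is not absorbing, its ladders have bounded height, and exactly one of the following holds.*

- *(a) There is no ladder. Then every $T_d$ is bounded by a polynomial.*
- *(b) The maximal height is $k$, and no ladder of height $k$ is open. Then $S$ has complexity exactly $\mathcal F_{\omega^{k-1}}$.*
- *(c) The maximal height is $k$, and some ladder of height $k$ is open. Then $S$ has complexity exactly $\mathcal F_{<\omega^k}$.*

*If $S$ is absorbing, some $T_d(n)$ is infinite, and every function of $\mathcal F_{<\omega^\omega}$ is eventually below some $T^{\rm ty}_d$.*

*The case that applies, and $k$, are computable in polynomial time from the rules.*

## 3 Paths between colours

From now on, a door $i$ of a promotion with conclusion $j$ also counts as a rule $i\to j$. A starred word or door counts as two.

The *nullable* colours are defined inductively: $i$ is nullable if one of its rules has a word, possibly empty, made of nullable colours. Such a word is also called nullable.

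Whenever a rule of $i$ has a word $ujv$ with $u$ nullable, we draw an *edge* from $i$ to $j$, with *prefix* $u$ and *label* $v$. The edge is *flat* if $v$ is nullable too. The *classes* are the strongly connected components for flat edges. A flat edge inside a class is *internal*, and so is the word it comes from. The colours of a class are either all nullable or all non-nullable.

A nullable colour is *duplicating* if a flat path of nullable colours leads from it to a rule with two nullable words. The other nullable colours are *neutral*.

Rules can be applied under boxes, thanks to the promotions $(i;i)$. Immediate inductions therefore show that $S$ proves:

- $!_iA\multimap A$, if $i$ is nullable;
- $!_iA\multimap{!_jA}$, if there is a flat path from $i$ to $j$;
- $!_iA\multimap A\otimes A$, if $i$ is duplicating.

**Definition 4.** Let $C$ be a class.

- $C$ *forks* if one of its rules has two internal words, or one of its internal edges has a duplicating colour in its prefix.
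- $C$ *merges* if some promotion has its conclusion and two doors in $C$.
- $C$ *leaks* if it is nullable, and either it forks or one of its rules has an internal word and a second nullable word.

For $i\in C$, the facts above give $!_iA\multimap{!_iA}\otimes{!_iA}$ if $C$ forks. They give $!_iA\otimes{!_iB}\multimap{!_i(A\otimes B)}$ if $C$ merges, and $\mathsf{abs}_i$ if $C$ leaks.

**Until the end of Section 6, we assume that no class leaks.**

**Lemma 1.** *Let $ujv$ be the word of an internal edge to $j$ in a duplicating class $C$. It is the only nullable word of its rule, the colours of $u$ are neutral, and those of $v$ lie in classes strictly below $C$.*

*Proof.* The first two claims hold because $C$ does not leak. Each letter of $v$ is the target of a flat edge from $C$. If it belonged to $C$, this edge would be internal, with the duplicating colour $j$ in its prefix. ∎

**Definition 5 (rank, level).** The *rank* of a class is the largest of the following numbers:

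- $0$;
- $1$, if the class both forks and merges;
- $1+\mathrm{level}(j)$, for each duplicating $j$ in the label of one of its internal edges.

The *level* of a duplicating colour is the largest rank of a nullable class reachable from it by a flat path, possibly empty.

By Lemma 1, this recursion is well founded.

**Lemma 2.** *Each colour $i$ of a class of rank $p\ge1$ ends a ladder of height $p$.*

*Proof.* A fork and a merge give $\mathsf{dup}_i$. Suppose that a duplicating $j$ occurs in an internal label. Go from $i$ to that edge, apply its rule, open the unwanted nullable boxes, and return to $i$. This proves $\mathsf{dig}_{i,j}$.

If $j$ has level $0$, we deduce $\mathsf{dup}_i$. Otherwise we deduce $\mathsf{dig}_{i,j'}$ for a nullable $j'$ whose class has rank $\mathrm{level}(j)$, and we conclude by induction. ∎

Let $k$ be the largest rank. A colour is *heavy* if it is duplicating of level $k$. No internal label contains a heavy colour, since this would give rank $k+1$.

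## 4 Closed evaluation

Let $\nu(w)$ be the number of non-nullable letters of $w$. The *stratum* of a position with word $w$ is $\nu(w)$. It is at most the depth. Let $\ell_d(t)$ be the supremum of the number of steps of stratum at most $d$ in reductions of $t$, with $\ell_{-1}=0$. It suffices to bound $\ell_d$. We replace free variables by an inert constant $c$.

### 4.1 Keeping every subterm

A step can erase a redex or push it to a higher stratum. We first arrange that one copy always keeps its stratum.

Add a non-nullable colour $\circ$, and write $\langle t,u\rangle$ for $\mathsf{let}\ !_\circ y=c\,u\ \mathsf{in}\ t$, with $y$ fresh. This let never fires, and it blocks no step, since reduction is at a distance. Modify the body $t$ of each original binder of a variable $x$ as follows.

- For an abstraction with $x$ unused, take $\langle t,x\rangle$.
- For a let of nullable colour, take $\langle t,x\rangle$ if $x$ has no occurrence with nullable word in $t$.
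- For a let of non-nullable colour, take $\langle t,!_\circ x\rangle$.

The new term simulates the old one step by step, at the same strata. Its size is linear in the old size, and its depth grows by at most one. The modified rules create no internal edge, duplicating colour, fork, merge or leak, so ranks are unchanged.

Now each $\lambda$-bound variable occurs exactly once. Each let of colour $i\ne\circ$ has an occurrence of its variable whose word $w$, read from the let, satisfies $\nu(w)=\nu(i)$. Consequently, every step leaves a copy of the substituted term at its former stratum. For the same reason, these two properties are preserved by reduction.

Let $m\ge2$ bound the number of occurrences of any variable in the modified term, and let $M\ge1$ bound the length of the words in the rules.

### 4.2 The evaluator

A *value* $V$ is $c$, an abstraction or a box. Evaluation contexts are
$$E::=[\,]\mid E\,u\mid\mathsf{let}\ !_ix=E\ \mathsf{in}\ t.$$
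The evaluator works on a *pool*, a finite multiset of closed terms. A move replaces one term by the terms listed on the right.

| | Term | Replaced by | Condition |
|---|---|---|---|
| 1 | $E[(\lambda x.t)u]$ | $E[t[u/x]]$ | |
| 2 | $E[\mathsf{let}\ !_ix={!_iu}\ \mathsf{in}\ t]$ | $E[t[u/x]]$ | |
| 3 | $E[V\,u]$ | $E[c],\ V,\ u$ | $V$ is not an abstraction |
| 4 | $E[\mathsf{let}\ !_ix=V\ \mathsf{in}\ t]$ | $E[t[c/x]],\ V$ | $V$ is not a box of colour $i$ |
| 5 | $\lambda x.t$ | $t[c/x]$ | |
| 6 | $!_it$ | $t$ | $i$ is nullable |

A *round* applies moves as long as possible. If it ends, the pool contains only constants and non-nullable boxes. The contents of these boxes form the pool of the next round. We extend $\ell_d$ to pools by summation.

**Lemma 3.** *If a round from $P$ makes $N$ moves and produces $P'$, then $\ell_d(P)\le N+\ell_{d-1}(P')$.*

*Proof.* Moves 3 to 6 remove a constructor that can never take part in a redex, and separate parts that evolve independently. They do not change $\ell_d$.

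A move 1 or 2 contracts a redex $R$ of depth $0$. Project any reduction along $R$. Until it is contracted, $R$ has exactly one residual, since it lies in no box and nothing is erased. Any other step projects to the contraction of its residuals. By Section 4.1, one of these has the same stratum. So $\ell_d$ decreases by at most one.

Finally, $\ell_d(!_it)=\ell_{d-1}(t)$ when $i$ is not nullable. ∎

The evaluator substitutes only closed terms. Hence the words from a let to the occurrences of its variable never change: they remain those of one rule.

Call *node* an abstraction, application, let or box. Every move removes a node of depth $0$. Move 2 replaces each node inside the box, with word $iv$, by at most $m$ copies with words $w_1v,w_2v,\dots$, according to a rule of $i$. Move 6 acts as the rule $i\to\varepsilon$. No other word changes. Thus words evolve by rewriting their first letter, and strata never decrease during a round.

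**Lemma 4.** *There is a constant $b$, depending only on $S$ and $d$, with the following property. If $w'$ is obtained from $w$ by rewriting first letters and $\nu(w')\le d$, then $w'$ has at most $b$ more heavy letters than $w$.*

*Proof.* We claim that a non-empty $w'$ has the form $jv_r\cdots v_1w''$. Here $iw''$ is a suffix of $w$, and $v_1,\dots,v_r$ are the labels of a path from $i$ to $j$.

Rewriting $j$ to a non-empty word extends the path. If $j$ is erased, consider the last edge with a non-empty label. Its target is nullable, so the same word gives an edge to the first letter of that label. We end the path with this edge instead. If all labels are empty, we move to the first letter of $w''$. This proves the claim.

At most $d$ edges of the path are not flat. Between them, at most $|I|$ flat edges change class. All other edges are internal, and their labels contain no heavy letter. So $b=1+M(d+1)(|I|+1)$ works. ∎

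We will run $d+1$ rounds, lowering $d$ by one after each. A node is *live* if its stratum is at most the current $d$. By Lemma 4, there is a constant $h$, depending only on $S$ and the initial $d$, such that **the word of a live node always has at most $h$ heavy letters**. If there is no heavy colour, we take $h=0$.

## 5 Stratification by ordinals

We weigh each node by an ordinal that accounts for its future copies at depth $0$.

Number the classes $1,2,\dots$ so that flat edges never increase the number. For a colour $i$ in class number $q$, put $a_i=(M+1)^q$. Let $a=\max_ia_i$. For nullable $i$, define a map on the ordinals $\omega^\beta e$, where $e$ is a positive integer:
$$\varphi_i(\omega^\beta e)=\begin{cases}\omega^\beta e&\text{if }i\text{ is neutral},\\ \omega^\beta\,e\,m^{a_i}&\text{if }i\text{ has level }0,\\ \omega^{\beta+\omega^{p-1}a_i}&\text{if }i\text{ has level }p\ge1.\end{cases}$$
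For a nullable word $w=j_1\cdots j_r$, let $\varphi_w=\varphi_{j_1}\circ\cdots\circ\varphi_{j_r}$.

The *weight* of a word $w$ is $\varphi_w(1)$ if $w$ is nullable, and $0$ otherwise. The weight of a pool is the natural sum $\bigoplus$ of the weights of the words of its nodes.

**Lemma 5.** *Every move strictly decreases the weight of the pool.*

*Proof.* A move removes a node of weight $1$, and non-nullable words rewrite only to non-nullable words. So it suffices to prove, for nullable $i$ and $\alpha=\omega^\beta e$, that
$$\bigoplus_{w_r\text{ nullable}}\varphi_{w_r}(\alpha)\le\varphi_i(\alpha),$$
where the $w_r$ are the at most $m$ words of the rule applied.

If $i$ is neutral, there is at most one nullable word, and its letters are neutral. The inequality follows. Now let $i$ be duplicating, of level $p$.

*Suppose that some word $ujv$ is internal.* By Lemma 1, it is the only nullable word, and $\varphi_u$ is the identity. Also $\varphi_j=\varphi_i$. The letters of $v$ are neutral or have level below $p$, because the rank of the class is at most $p$.

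If $p=0$, then $\varphi_v$ is the identity. If $p\ge1$, then $\varphi_v$ adds some $\delta<\omega^{p-1}$ to the exponent, and
$$\beta+\delta+\omega^{p-1}a_i=\beta+\omega^{p-1}a_i.$$
In both cases $\varphi_{ujv}(\alpha)=\varphi_i(\alpha)$.

*Suppose that no word is internal.* The letters $j$ of a nullable word lie in lower classes, so their $a_j$ sum to less than $a_i$. Their levels are at most $p$. If $p=0$, each of the at most $m$ summands is at most $\alpha\,m^{a_i-1}$. If $p\ge1$, each summand has exponent below $\beta+\omega^{p-1}a_i$. The inequality follows in both cases. ∎

We use the following consequence of the length function theorem [15] and the comparison of fast-growing hierarchies [16]. The *norm* of an ordinal is the largest integer coefficient in its hereditary Cantor normal form.

**Fact.** *Let $g$ be increasing and elementary, and let $0<\beta<\omega^\omega$. There is $G\in\mathcal F_{2+\beta}$ such that every decreasing sequence $\omega^\beta>\alpha_0>\alpha_1>\cdots$, in which $\alpha_t$ has norm at most $g^{t+1}(n)$, has length at most $G(n)$.*

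**Lemma 6.** *Let $k\ge1$. Every $T_d$ is in $\mathcal F_{<\omega^k}$. If no nullable class has rank $k$, every $T_d$ is in $\mathcal F_{\omega^{k-1}}$.*

*Proof.* Only live nodes have non-zero weight, and their words have at most $h$ heavy letters. So the weight of the pool is below $\omega^\beta$, where
$$\beta=\omega^{k-1}(ah+1).$$
For a pool of size $s$, this weight has norm at most $s\,m^{as}$. A move at most squares the size. By Lemma 5 and the Fact, the length of a round is bounded by a function in $\mathcal F_{2+\beta}\subseteq\mathcal F_{<\omega^k}$ of $s+m$.

If no nullable class has rank $k$, then $h=0$ and $\beta=\omega^{k-1}$. For $k\ge2$ we have $2+\beta=\beta$. For $k=1$ the weight is an integer, so the round has at most $s\,m^{as}$ moves. In both cases the bound is in $\mathcal F_{\omega^{k-1}}$.

A round of $N$ moves produces a pool of size at most $s^{2^N}$. The classes concerned contain the exponential and are closed under composition. We conclude by applying Lemma 3 to the $d+1$ rounds. ∎

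## 6 Dependence control

We now assume $k=0$. All weights are integers, the heavy colours are the duplicating ones, and no class both forks and merges.

A round that starts with $s$ live nodes makes at most $N=s\,m^{ah}$ moves, by Lemma 5. It remains to bound what it passes to the next round.

**Lemma 7.** *During such a round, the number of live nodes is bounded by a polynomial in $s$ and $m$, depending only on $S$, $d$ and $h$. Consequently every $T_d$ is bounded by a polynomial.*

*Proof.* The *stage* of a word $w$ is the pair formed by $\nu(w)$ and the class of its first non-nullable letter, if there is one. When rewriting changes the stage, either $\nu$ increases, or $\nu$ is unchanged and the class descends along a flat edge. So the successive copies leading to a live node pass through at most $r=(d+1)(|I|+1)$ stages.

A *founder* is an initial live node, or a live copy whose stage has just changed. Its *family* consists of itself and its descendants of the same stage. Let $e(w)\ge1$ be the weight of the longest nullable prefix of $w$. The *mass* of a family is the sum of $e(w)$ over its current members.

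For a non-initial founder, this prefix lies inside the word of a rule. Hence every family starts with mass at most
$$e_0=m^{a\max(h,M)}.$$
Rewriting a nullable first letter does not increase the mass, by the inequality in Lemma 5. The remaining case is a move that consumes a non-nullable box whose class $C$ is that of the stage. The members in this box each have mass $1$. Only their copies along internal words stay in the family.

*Suppose that $C$ does not fork.* There is at most one internal word, and its prefix is neutral. The mass does not increase.

*Suppose that $C$ does not merge.* We claim that the box contains at most $e_0$ members.

Trace a member back to its first ancestor in the family whose word starts with a letter of $C$. There are at most $e_0$ such ancestors, because only nullable letters were rewritten on the way to them. Fix one, $y$. Its outermost box has depth $0$, so $y$ is not copied until this box is consumed.

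After that, each descendant of $y$ in the family has entered its outermost non-nullable box through an internal word. A box of class $C$ receives at most one term in this way, counting what it received before being copied. Indeed, a box of a structural rule contains a single variable occurrence, and a promotion box of class $C$ has at most one door in $C$. By induction on time, no box is the outermost non-nullable box of two such descendants of $y$. This proves the claim.

The move therefore adds at most $e_0\,m\cdot m^{aM}$ to the mass.

In all cases, a family has at any time at most
$$Q=e_0\,(1+N\,m^{1+aM})$$
members. It creates at most $NQm$ founders during the round. So there are at most $sQ(1+NQm)^r$ live nodes at any time.

Initially $s$ and $m$ are $O(n)$. Applying this bound and Lemma 3 to the $d+1$ rounds gives a polynomial bound on $T_d(n)$. ∎

Nodes that are not live never affect live ones, and can be pruned. So in this case the evaluator also runs in polynomial time on a Turing machine.

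## 7 Lower bounds

We now drop the assumption on leaks, and use only provability of the principles of Definition 3.

Any proof of one of them has the expected effect on closed boxes. For example, $\mathsf{dup}_i(!_iu)$ reduces to $!_i(u\otimes u)$. To see this, take for $u$ a constant of atomic type, observe that the result type has only one closed normal term over this constant, and substitute.

For closed $f$, put $\mathsf{map}_if=\lambda z.\,\mathsf{let}\ !_ix=z\ \mathsf{in}\ !_i(f\,x)$. Equalities between terms denote conversion.

**Lemma 8.** *If a term of size $n\ge2$ has a normal form of size at least $K$ and depth at most $d$, then it has a reduction with at least $\log\log K-\log\log n$ steps at depth at most $d$.*

*Proof.* Reduce at depth at most $d$ as long as possible. If this never stops, we are done. Otherwise, further steps cannot alter the part of depth at most $d$. If the term reached had a deeper position, then by confluence so would the normal form. So we have reached the normal form. Each step at most squares the size. ∎

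Let $U=\forall Z.(\forall Y.Y\multimap Z)\multimap Z$, let $\mathsf{wrap}=\lambda x.\lambda y.\,y\,x:U\multimap U$, and let $u_0=\lambda y.\,y\,(\lambda x.x):U$. The normal form of $\mathsf{wrap}^Ku_0$ has size at least $K$ and contains no box.

All non-polynomial classes in (1) absorb composition with exponentials. By Lemma 8, it therefore suffices to produce such normal forms, under boundedly many boxes, from typed terms of size $O(n)$ and bounded depth.

### 7.1 Ladders

**Lemma 9.** *If $S$ has a ladder of height $k$, every function of $\mathcal F_{\omega^{k-1}}$ is eventually below some $T_d^{\rm ty}$. If the ladder is open, the same holds for $\mathcal F_{<\omega^k}$.*

*Proof.* Rename the colours of the ladder $1,\dots,k$. From $\mathsf{dup}_1$ we obtain a closed term
$$\mathsf{sq}:{!_1(X\multimap X)}\multimap{!_1(X\multimap X)},\qquad\mathsf{sq}(!_1g)={!_1(g\circ g)}.$$

*Height one.* Put $f_0=\mathsf{wrap}$, and let $f_{q+1}$ be $\mathsf{sq}$, instantiated to act on $!_1f_q$. Define
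$$Q_0=\lambda g.\,g\,u_0,\qquad Q_{q+1}=\lambda g.\,\mathsf{map}_1Q_q\,(g\,(!_1f_q)).$$
Since $f_{q+1}^{\,K}(!_1f_q)={!_1f_q^{\,2^K}}$, the term $Q_q(f_q^{\,n})$ normalizes to $\mathsf{wrap}^Ku_0$ under $q$ boxes, where $K$ is a tower of $q$ exponentials in $n$. This gives $\mathcal F_1$.

*Numerals.* In all remaining cases $\mathsf{der}_1$ is available. Let
$$\mathsf N=\forall X.\,!_1(X\multimap X)\multimap X\multimap X.$$
A closed term $x$ *represents* $K$ if $x\,(!_1g)\,u=g^Ku$ for all closed $g,u$. Put
$$\mathsf{one}=\mathsf{der}_1,\qquad\mathsf{dbl}=\lambda x.\lambda f.\,x\,(\mathsf{sq}\,f).$$
Then $\mathsf{one}$ represents $1$, and $\mathsf{dbl}$ doubles. Iterating $\mathsf{dbl}$ on both components of $\mathsf{one}\otimes\mathsf{one}$ gives $\mathsf{copy}:\mathsf N\multimap\mathsf N\otimes\mathsf N$, which sends $K$ to $(2^K,2^K)$.

Let $D=\mathsf N\multimap\mathsf N$. A closed $f:D$ *majorizes* $F$ if it sends every representation of $K\ge1$ to a representation of a number at least $F(K)$. Thus $\mathsf{dbl}$ majorizes $F_0$.

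*Jumps.* We define $J_p:{!_pD}\multimap D$ whenever $\mathsf{der}_p$ is available, and $\mathsf{step}_p:{!_pD}\multimap{!_pD}$ for $2\le p\le k$:
$$\begin{aligned}
J_1&=\lambda f.\lambda x.\ \mathsf{let}\ y\otimes z=\mathsf{copy}\,x\ \mathsf{in}\ y\,f\,z,\\
\mathsf{step}_p&=\mathsf{map}_pJ_{p-1}\circ\mathsf{dig}_{p,p-1},\\
J_p&=\lambda f.\lambda x.\ \mathsf{let}\ y\otimes z=\mathsf{copy}\,x\ \mathsf{in}\ \mathsf{der}_p\,\big(y\,(!_1\mathsf{step}_p)\,f\big)\,z.
\end{aligned}$$
Note that $\mathsf{step}_p(!_pf)={!_p(J_{p-1}(!_{p-1}f))}$.

We claim that if $f$ majorizes $F_\beta$, with $\beta$ a multiple of $\omega^{p-1}$, then $J_p(!_pf)$ majorizes $F_{\beta+\omega^{p-1}}$. Let $x$ represent $K$, and put $K'=2^K$. For $p=1$, the result is at least $F_\beta^{K'}(K')=F_{\beta+1}(K')$. For $p>1$, apply the induction hypothesis $K'$ times. The result is then at least
$$F_{\beta+\omega^{p-2}K'}(K')=F_{\beta+\omega^{p-1}}(K').$$
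This proves the claim.

*Open ladders.* Starting from $\mathsf{dbl}$, apply $f\mapsto J_k(!_kf)$ a fixed number $q$ of times. The result majorizes $F_{\omega^{k-1}q}$. Apply it to $\mathsf{dbl}^n\mathsf{one}$, and use the resulting numeral to iterate $\mathsf{wrap}$. The ordinals $\omega^{k-1}q$ are cofinal in $\omega^k$, so this gives $\mathcal F_{<\omega^k}$.

*Arbitrary ladders with $k\ge2$.* Put $\mathsf{shift}=\mathsf{map}_k(\lambda g.\,g\circ\mathsf{dbl})$ and $R_0=\lambda x.\,x\,(!_1\mathsf{wrap})\,u_0$. Let $R_{q+1}$ be
$$\lambda x.\ \mathsf{let}\ y\otimes z=\mathsf{copy}\,x\ \mathsf{in}\ \mathsf{map}_k\big(\lambda g.\,R_q(g\,\mathsf{one})\big)\Big(z\,(!_1\mathsf{shift})\big(y\,(!_1\mathsf{step}_k)\,(!_k\mathsf{dbl})\big)\Big).$$
On input $K$, the iterated step gives a function majorizing $F_{\omega^{k-2}K'}$. After the shifts, it is evaluated at $2^{K'}$. So $R_q$ is called, inside one box, on a number at least $F_{\omega^{k-1}}(K)$. The terms $R_q(\mathsf{dbl}^n\mathsf{one})$ thus give every finite iterate of $F_{\omega^{k-1}}$. ∎

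### 7.2 Absorption

**Lemma 10.** *If $S$ is absorbing, some $T_d(n)$ is infinite, and every function of $\mathcal F_{<\omega^\omega}$ is eventually below some $T_d^{\rm ty}$.*

*Proof.* We omit the colour. Let $\delta=\lambda z.\,\mathsf{let}\ f\otimes z'=\mathsf{abs}\,z\ \mathsf{in}\ f\,z'$. Then $\delta\,(!\delta)$ reduces to itself, which proves the first claim.

For the second, define $\mathsf N$ as before. Zero is $\lambda f.\lambda y.y$, and the successor is
$$\lambda x.\lambda f.\lambda y.\ \mathsf{let}\ g\otimes f'=\mathsf{abs}\,f\ \mathsf{in}\ g\,(x\,f'\,y).$$
Iteration gives doubling, and a term $\mathsf{copy}$ that now sends $K$ to $(K,K)$.

We may be unable to duplicate a box. Instead we represent a function by an object that is handed back after each call:
$$O(R)=\exists E.\ E\otimes{!(E\otimes\mathsf N\multimap E\otimes\mathsf N)}\otimes(E\multimap R).$$
Its components are a state, a method and an exit. The term $\mathsf{call}:O(R)\otimes\mathsf N\multimap O(R)\otimes\mathsf N$ extracts one copy of the method by absorption, runs it, and rebuilds the object. The term $\mathsf{free}:O(R)\multimap R$ applies the exit to the state.

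An object $o$ *computes* $f$ if $\mathsf{call}(o,K)=(o,f(K))$ for all $K$. It *holds* $r$ if $\mathsf{free}\,o=r$. The object $\mathsf{lend}\,o=(o,!\mathsf{call},\lambda x.x)$, of type $O(O(R))$, computes the same function as $o$ and holds $o$.

Define $J_p:\forall R.\,O(R)\multimap O(R)$ by $J_p\,o=(o,!\mu_p,\mathsf{free})$, with the closed methods
$$\begin{aligned}
\mu_1(o,x)&=\mathsf{let}\ y\otimes z=\mathsf{copy}\,x\ \mathsf{in}\ y\,(!\mathsf{call})\,(o,z),\\
\mu_{p+1}(o,x)&=\mathsf{let}\ y\otimes z=\mathsf{copy}\,x\ \mathsf{in}\\
&\qquad\mathsf{let}\ o'\otimes x'=\mathsf{call}\big(y\,(!J_p)\,(\mathsf{lend}\,o),\,z\big)\ \mathsf{in}\ (\mathsf{free}\,o',x').
\end{aligned}$$
By induction on $p$, if $o$ computes $F_\beta$ with $\beta$ a multiple of $\omega^{p-1}$, then $J_p\,o$ computes $F_{\beta+\omega^{p-1}}$ and holds what $o$ holds. In the inductive step, the second property gives $\mathsf{free}\,o'=o$, so the method returns its state unchanged.

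Starting from an object whose method doubles the numeral, we obtain $F_{\omega^{p-1}}$ for every $p$. ∎

**Proof of Theorem 1.** If a class leaks, $S$ is absorbing, and Lemma 10 applies.

Otherwise let $k$ be the largest rank. If $k=0$, Lemma 7 gives polynomial bounds. If $k\ge1$, Lemma 2 gives a ladder of height $k$, which is open if a nullable class has rank $k$. Lemmas 6 and 9 then give the exact complexity.

The inclusions (1) are strict. So Lemmas 9 and 10 exclude absorption and ladders higher than $k$. They also exclude open ladders of height $k$ when no nullable class has rank $k$. Thus the ranks determine precisely the cases of the theorem.

Nullable colours, classes, leaks and ranks are all computed by polynomial-time graph algorithms. ∎

## 8 Applications

### 8.1 Existing systems

The table lists some systems, in their affine versions, with the outcome of the criterion.

| System | Structural rules | Promotions | Complexity |
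|---|---|---|---|
| LLL | $i\to i\otimes i$ | $(i;i)$, $(i^*,\S^*;\S)$ | polynomial |
| LLL with digging | the same, and $i\to ii$ | the same | polynomial |
| SLL | $i\to\varepsilon^*$ | $(i^*;i)$ | polynomial |
| ELL | $i\to i\otimes i$ | $(i^*;i)$ | elementary |
| ELL with digging | the same, and $i\to ii$ | the same | elementary |
| Parsimonious logic [11] | includes $i\to\varepsilon\otimes i$ | $(i^*;i)$ | absorbing |

The second line concerns the question, raised in [12], of a polynomial system that keeps digging. Full normalization can take exponentially many steps there, as [12] shows. But only polynomially many occur at any fixed depth, and these suffice to read a result. The last line shows that parsimonious logic with unrestricted second-order quantifiers goes beyond every fixed level of Péter's hierarchy.

The criterion is also modular. A union of polynomial systems with disjoint colours is polynomial, although its terms may nest their modalities freely.

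### 8.2 Paradoxes

**Corollary 1.** *With arbitrary recursive types, $S$ is consistent if and only if it is not absorbing.*

*Proof.* With $R={!(R\multimap X)}$, the term $\delta\,(!\delta)$ has the atomic type $X$.

Conversely, if $S$ is not absorbing, reduction at depth $0$ terminates. Types are preserved in the logic with all rules. A closed typed term with no redex at depth $0$ is an abstraction or a box, so its type is not atomic. ∎

Thus consistency with recursive types forces a multiply recursive bound at each depth.

### 8.3 Light logics for the multiply recursive functions

For $k\ge1$, let $P_k$ have the colours $0,\dots,k$, the promotions $(p^*;p)$, and the structural rules
$$0\to\varepsilon\otimes\varepsilon,\qquad p\to\varepsilon,\qquad p\to p\,(p-1)\qquad(1\le p\le k).$$
No class leaks, and colour $p$ has rank $p$. So $P_k$ has complexity exactly $\mathcal F_{<\omega^k}$. Deleting the rule $k\to\varepsilon$ gives complexity exactly $\mathcal F_{\omega^{k-1}}$. Hence every case of Theorem 1 occurs.

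Encode an input word $w$ by its Scott encoding, which has no box, together with the numeral $\mathsf{dbl}^{|w|}\mathsf{one}$. Encode outputs as Scott words.

**Corollary 2.** *With recursive types, $P_k$ defines exactly the functions computable within a time bound in $\mathcal F_{<\omega^k}$. In particular, $P_1$ defines exactly the primitive recursive functions.*

*Proof.* A fixed program applied to an input has bounded depth. Its result has no box, so it is reached by steps of depth $0$. Simulating these steps takes time elementary in their number and the input size.

Conversely, one transition of a Turing machine is a closed affine term on Scott-encoded configurations. The proof of Lemma 9 provides a numeral larger than the running time, which we use to iterate it. ∎

### 8.4 The most general polynomial discipline

Consider a typing derivation in which boxes and structural rules are placed, but colours are not. We may also prescribe starred rules for the modalities of its inputs.

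**Corollary 3.** *It is decidable in polynomial time whether such a derivation can be coloured in some polynomial system.*

*Proof.* Give each occurrence of a modality its own colour, and identify those that the derivation requires to be equal. Let $S_0$ consist of the rules used or prescribed.

Any colouring in a system $S$ induces a map of colours that sends the rules of $S_0$ to rules available in $S$. So it sends proofs of $\mathsf{abs}$ and $\mathsf{dup}$ to proofs of the same principles. By Theorem 1, if $S$ is polynomial then so is $S_0$. It therefore suffices to test $S_0$. ∎

A single decidable test thus accepts the derivations of every polynomial system of the form given in Definition 1.

## References

1. B. Accattoli, D. Kesner. The structural λ-calculus. *CSL*, 2010.
2. A. Asperti, L. Roversi. Intuitionistic light affine logic. *ACM Transactions on Computational Logic*, 2002.
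3. P. Baillot, D. Mazza. Linear logic by levels and bounded time complexity. *Theoretical Computer Science*, 2010.
4. E. Bauer, O. Laurent. Super exponentials in linear logic. *Linearity & TLLA*, 2020.
5. U. Dal Lago. Context semantics, linear logic and computational complexity. *LICS*, 2006.
6. U. Dal Lago, L. Roversi, L. Vercelli. Taming modal impredicativity: superlazy reduction. *LFCS*, 2009.
7. V. Danos, J.-B. Joinet. Linear logic and elementary time. *Information and Computation*, 2003.
8. J.-Y. Girard. Light linear logic. *Information and Computation*, 1998.
9. J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Utrecht, 1980.
10. Y. Lafont. Soft linear logic and polynomial time. *Theoretical Computer Science*, 2004.
11. D. Mazza. Simple parsimonious types and logarithmic space. *CSL*, 2015.
12. M. Perrinel. On paths-based criteria for polynomial time complexity in proof-nets. arXiv:1201.2956.
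13. M. Perrinel. Paths-based criteria and application to linear logic subsystems characterizing polynomial time. arXiv:1701.01413.
14. L. Roversi, L. Vercelli. A local criterion for polynomial-time stratified computations. *FOPARA*, 2009.
15. S. Schmitz. Complexity bounds for ordinal-based termination. *Reachability Problems*, 2014.
16. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory*, 2016.
17. K. Terui. Light affine lambda calculus and polynomial time strong normalization. *Archive for Mathematical Logic*, 2007.
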